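\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{app}{}[section]
\def\RR{\mathcal{R}}
\def\pl{{\mathbb{P}^1}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\HH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\oK{\overline{K}}
\newcommand{\rel}[1]{\Omega^{#1}_{V/\pl}}
\begin{document}

\begin{center}
{\LARGE\bf Relative Cohomology of a Lefschetz Pencil\\[4pt]
via the Hyperplane Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a complex projective manifold with a pencil of hyperplane sections
whose axis is transverse to $M$ and whose members have isolated
singularities. Movasati proved that the relative de Rham cohomology sheaves
of the pencil, together with two further sheaves of Brieskorn type, are vector
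bundles on $\pl$ extending the cohomology bundles and their Gauss-Manin
connections. We give a short proof which uses neither vanishing cycles nor
the local theorem of Brieskorn and Sebastiani. Torsion is excluded by a
Lefschetz hyperplane theorem: below the middle dimension, every de Rham class
on a member of the pencil, singular or not, comes from the complement in $M$
of a smooth member. The freeness of the global Brieskorn modules follows.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
To a germ $(\C^{n+1},0)\to(\C,0)$ with an isolated critical point,
E.~Brieskorn \cite{bri} attached three modules of differential forms
$H\subset{}'H\subset{}''H$. Each extends the cohomology bundle of the Milnor
fibration across the origin. The delicate point is that they have no torsion.
This was proved by M.~Sebastiani \cite{seb}, and again by B.~Malgrange
\cite{mal}, who used the fact that integrals of holomorphic forms over
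vanishing cycles tend to zero.

H.~Movasati \cite{mov} carried the construction over to a pencil of hyperplane
sections of a projective manifold $M$ of dimension $n+1$. He obtained sheaves
$\cH^0,\dots,\cH^n$, ${}'\cH^n$, ${}''\cH^n$ on $\pl$. His main theorem,
Theorem \ref{main} below, says that they are locally free and that away from
the critical values they are the cohomology bundles of the pencil. His
proof compares them with the local Brieskorn modules of the critical points.
It needs the Brieskorn-Sebastiani theorem, the linear independence of the
vanishing cycles of a fiber, and an argument with period determinants.

In this article we prove the same theorem, in the same generality, without any
of these. The idea is the following. Multiplication by $t$ is injective on the
relative cohomology in degree $i+1$ exactly when every class of degree $i$ on
the fiber $t=0$ extends to a neighborhood of that fiber. For $i<n$, such a class
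extends even to $M-D$, where $D$ is a smooth member of the pencil.
This is a Lefschetz hyperplane theorem, and the textbook proof of that theorem
by the Akizuki-Nakano vanishing theorem applies to it. All that we need to know
about a critical point is that the partial derivatives form a regular
sequence there. Hodge theory is applied only to smooth varieties. We treat the
largest sheaf ${}''\cH^n$ directly, and $\cH^n$ and ${}'\cH^n$ follow as
subsheaves.

Global Brieskorn modules have also been studied by means of $\mathcal D$-modules.
C.~Sabbah \cite[Theorem 10.1]{sab} proved their freeness for cohomologically
tame functions. A.~Dimca and M.~Saito \cite[2.4, 2.5]{disa} related their
torsion to the topology of the fibers, using Sebastiani's theorem.

The ingredients of our proof are known. The complex of forms killed by $dt$
goes back to Brieskorn and Hamm, see \cite[2.1]{basa}. The induction in
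Lemma \ref{lef} is that of Kodaira-Spencer and Akizuki-Nakano \cite{an},
\cite[Ch.~1, \S2]{gh}; a version for singular divisors, in terms of the
cotangent complex, is in \cite[\S5]{abm}. Deducing local freeness from the
surjectivity of a restriction map is the method of Du Bois and Jarraud
\cite{dj}. It is applied to relative differentials by Friedman and Laza
\cite{fl}, where the surjectivity comes from a hypothesis on the type of the
singularities. Our contribution is to combine these ideas into a proof of
Movasati's theorem, with the ampleness of the fiber supplying the surjectivity.

The article is organized as follows. In \S\ref{s1} we define the sheaves and
state the results. In \S\ref{s2} we recall the formal passage from the sheaves
to the global modules. The proof of the main theorem is in \S\ref{s3}, which
does not depend on \S\ref{s2}. Appendix \ref{A} states the classical theorems
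that we quote.

\section{The extended cohomology bundles and their connections}
\label{s1}
Let $M\subset\mathbb P^N$ be a complex projective manifold of dimension $n+1$
and $\{M_t\}_{t\in\pl}$ a pencil of hyperplane sections whose axis meets $M$
transversally in $\RR$. Let $f_0:M-\RR\to\pl$ be the associated map and
$L_t=M_t-\RR$ its fibers. We assume that $f_0$ has only isolated critical
points, of any type and any number in a fiber, and we write $C$ for the set of
critical values. Over $\pl-C$ the map $f_0$ is a $C^\infty$ fiber bundle
\cite{lam}. Hence
\[
\tilde\cH^i=R^if_{0*}\C\otimes_\C\cO_{\pl-C}
\]
is locally free of rank $\beta_i=\dim H^i(L_t,\C)$, $t\notin C$. It carries the
Gauss-Manin connection $\nabla$, whose flat sections are those of $R^if_{0*}\C$.

Let $\pi:V\to M$ be the blow-up along $\RR$, $A$ the exceptional divisor and
$g:V\to\pl$ the extension of $f_0$. For a sheaf $\cS$ and a divisor $E$ put
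$\cS(*E)=\varinjlim\cS(kE)$. On $\pl$ we have the sheaves
\[
\Omega^i=g_*\Omega^i_V(*A),\qquad
\rel{i}=\frac{\Omega^i}{\Omega^1_\pl\wedge\Omega^{i-1}}.
\]
The complex $(\rel{\bullet},d)$ is $\cO_\pl$-linear. Let $\cH^i$, $0\le i\le n$,
be its cohomology sheaves, and put\footnote{In \cite{mov} the last denominator
is printed with $d\Omega^n$; for reasons of degree $d\Omega^{n-1}$ is meant.}
\[
{}'\cH^n=\frac{\Omega^n}{\Omega^1_\pl\wedge\Omega^{n-1}+d\Omega^{n-1}},\qquad
{}''\cH^n=\frac{\Omega^{n+1}}{\Omega^1_\pl\wedge d\Omega^{n-1}}.
\]
As in \cite{mov}, the indices $i={}'n,{}''n$ refer to these two sheaves, and for
them $\beta_i$ and $\tilde\cH^i$ mean $\beta_n$ and $\tilde\cH^n$.

Choose any regular value, call it $\infty$, and let $t$ be an affine coordinate
on $\C=\pl-\{\infty\}$. Then $D=M_\infty$ is smooth, the pencil is given by
$f=F/G$ with $F,G$ linear forms, and
\[
W:=g^{-1}(\C)=\{F=tG\}\subset M\times\C,\qquad \cO_W(A)=\pi^*\cO_M(D).
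\]
Near a point of $\RR$ there are coordinates $z_0,\dots,z_n$ on $M$ with
$f=z_0/z_1$. So $W$ is covered along $A$ by charts
\begin{equation}
\label{chart}
(z_1,\dots,z_n,t),\qquad z_0=tz_1,\qquad A=\{z_1=0\}.
\end{equation}
In particular $g$ has no critical point on $A$.

\begin{lem}
\label{div}
Over $\C$ the following hold.
\begin{enumerate}
\item $R^qg_*\cS(*A)=0$ for $q>0$ and every coherent sheaf $\cS$ on $W$.
\item The sequence
$\Omega^{i-1}\xrightarrow{\wedge dt}\Omega^i\xrightarrow{\wedge dt}\Omega^{i+1}$
is exact for $i\le n$.
\item $\rel{n+1}$ is coherent with support $C$. Its stalk at $c$ is the direct
sum of the Jacobian algebras of the critical points in $L_c$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement follows from \ref{gr}, since $\cO_W(A)$ is the restriction
of $\cO(1)$ to $W\subset\mathbb P^N\times\C$. Consequently the functor
$\cS\mapsto g_*\cS(*A)$ is exact on coherent sheaves. Applying it to the
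sequences of \ref{dr} gives the second statement. Applying it to the cokernel
of $\wedge dt:\Omega_W^n\to\Omega_W^{n+1}$, which is concentrated at the
critical points, gives the third.
\end{proof}

By Lemma \ref{div} we have exact sequences of $\cO_\C$-modules
\begin{equation}
\label{three}
\begin{gathered}
0\to\cH^n\to{}'\cH^n\xrightarrow{\ d\ }\rel{n+1},\\
0\to{}'\cH^n\xrightarrow{dt\wedge}{}''\cH^n\to\rel{n+1}\to0,
\end{gathered}
\end{equation}
and the two inclusions are bijective outside $C$. There the connections
$\nabla$ and the restriction maps $r:\cH^i\to\tilde\cH^i$ are given by
\[
\nabla[\omega]=dt\otimes[\eta]\ \ \text{if } d\omega=dt\wedge\eta,\qquad
r[\omega](s)=[\omega|_{L_s}]\qquad(i\ne{}''n),
\]
\[
\nabla[dt\wedge\eta]=dt\otimes[d\eta],\qquad
r[dt\wedge\eta](s)=[\eta|_{L_s}]\qquad(i={}''n).
\]
The second line is the transport of the first by the isomorphism
$dt\wedge:{}'\cH^n\to{}''\cH^n$. Unlike the first, it depends on the coordinate
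$t$, and it is to be read in any fixed chart. The main theorem is:

\begin{theo}[Movasati]
\label{main}
For $i=0,1,\dots,n,{}'n,{}''n$ the sheaf $\cH^i$ is locally free of rank
$\beta_i$ on $\pl$. Over $\pl-C$ the restriction $r$ is an isomorphism of
$(\cH^i,\nabla)$ onto $(\tilde\cH^i,\nabla)$.
\end{theo}

The behavior of $\nabla$ at a critical value $t=0$ can then be read off from
the formulas. For $i<n$ it is holomorphic, by Lemma \ref{div}(2). In degree
$n$, the operator $\nabla_{\partial/\partial t}$ moves the chain
$\cH^n\subset{}'\cH^n\subset{}''\cH^n$ one step to the right. If $t^k$ kills
the stalk of $\rel{n+1}$, then $t^k$ moves the chain one step to the left. So
$\nabla$ has a pole of order at most $k$ on each of the three sheaves.

Now let $\overline\Omega^i=H^0(M,\Omega^i_M(*D))$, a $\C[t]$-module on which $t$
acts as $f$. The global Brieskorn modules $H^i$, $i=0,\dots,n,{}'n,{}''n$, are
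defined by the same formulas as the $\cH^i$, with $\overline\Omega^\bullet$ in
place of $\Omega^\bullet$ and $df$ in place of $\Omega^1_\pl$. Put also
$J=\overline\Omega^{n+1}/df\wedge\overline\Omega^n$.

\begin{theo}[Movasati]
\label{global}
The maps $H^i\to H^0(\pl,\cH^i(*\infty))$ and
$J\to H^0(\pl,\rel{n+1}(*\infty))$ induced by $\pi^*$ are isomorphisms.
\end{theo}

\begin{cor}
$H^i$ is a free $\C[t]$-module of rank $\beta_i$, and $\dim_\C J$ is the sum of
the Milnor numbers of $f_0$.
\end{cor}
\begin{proof}
By Theorem \ref{main} and the Birkhoff-Grothendieck theorem, $\cH^i$ is a direct
sum of $\beta_i$ line bundles, and $H^0(\pl,\cO(m)(*\infty))\cong\C[t]$. The
statement on $J$ follows from Lemma \ref{div}(3).
\end{proof}

\section{Proof of Theorem \ref{global}}
\label{s2}
This is the argument of \cite{mov}, which we include for completeness. By
\ref{gr} the functor $\Gamma(\cS)=H^0(\pl,\cS(*\infty))$ is exact on coherent
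sheaves and commutes with direct limits. The sheaves
$\Omega^i_k=g_*\Omega^i_V((k+i)A)$ are coherent, their limit is $\Omega^i$,
and $\Omega^\bullet_k$ is stable under $d$ and under multiplication by
$\Omega^1_\pl$. Repeat the definitions of $\rel{i}$ and $\cH^i$ with
$\Omega^\bullet_k$ in place of $\Omega^\bullet$. They involve only kernels and
cokernels of $\cO_\pl$-linear maps between coherent sheaves; for ${}''\cH^n$ the
map is
\[
\Omega^1_\pl\otimes\Omega_k^{n-1}\to\Omega_k^{n+1},\qquad
\alpha\otimes\omega\mapsto\alpha\wedge d\omega .
\]
Thus $\Gamma$ commutes with these constructions, and it still does in the limit
$k\to\infty$. Finally, $dt$ generates $\Omega^1_\pl(*\infty)$, and
$\Gamma(\Omega^i)$ is the space of meromorphic $i$-forms on $V$ with poles in
$A\cup g^{-1}(\infty)=\pi^{-1}(D)$. This space is $\pi^*\overline\Omega^i$. \qed

\section{Proof of Theorem \ref{main}}
\label{s3}
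Fix $c\in\pl$. Choose the regular value $\infty$ different from $c$, and the
coordinate so that $t(c)=0$. We identify the hyperplane section $X=M_c$ with the
subspace $\{t=0\}$ of $W$. Define
\[
K^p=\{\omega\in\Omega_W^{p+1}(\log A)\mid\omega\wedge dt=0\},\qquad 0\le p\le n,
\]
and $K^p=0$ for other $p$. These sheaves are coherent, multiplication by $t$ is
injective on them, and $(K^\bullet,d)$ is a $g^{-1}\cO_\C$-linear complex. Note
that $K^n=\Omega_W^{n+1}(\log A)$. In a chart (\ref{chart}) put $e_1=dz_1/z_1$
and $e_j=dz_j$ for $2\le j\le n$, and write $e_I$ for their exterior products.
There $K^p$ is free with basis $e_I\wedge dt$, $|I|=p$.

\begin{lem}
\label{coh}
The sheaf $\bR^ig_*K^\bullet$ is coherent on $\C$. It is isomorphic to $\cH^i$
for $i<n$, to ${}''\cH^n$ for $i=n$, and it is zero for $i>n$.
\end{lem}
\begin{proof}
Coherence follows from \ref{gr} and the $\cO_\C$-linear spectral sequence
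$R^qg_*K^p\Rightarrow\bR^{p+q}g_*K^\bullet$.

In a chart (\ref{chart}), contraction $\iota$ with $z_1\partial/\partial z_1$
preserves the complex $K^\bullet(kA)$. The Lie derivative $d\iota+\iota d$ kills
each $e_I\wedge dt$, so it acts on $K^\bullet(kA)/K^\bullet((k-1)A)$ as
multiplication by $-k$. This quotient is therefore acyclic for $k\ge1$, and
$K^\bullet\subset K^\bullet(*A)$ is a quasi-isomorphism. By Lemma \ref{div}(1),
$\bR^ig_*K^\bullet$ is then the $i$-th cohomology sheaf of the complex
\[
g_*K^p(*A)=\{\omega\in\Omega^{p+1}\mid\omega\wedge dt=0\},\qquad 0\le p\le n.
\]
By Lemma \ref{div}(2) the map $\omega\mapsto\omega\wedge dt$ identifies this
complex with
\[
\rel{0}\to\cdots\to\rel{n-1}\to\Omega^{n+1},
\]
where the last arrow is $d$ followed by the injection
$\wedge dt:\rel{n}\to\Omega^{n+1}$. Its cohomology sheaves are
$\cH^0,\dots,\cH^{n-1},{}''\cH^n$.
\end{proof}

Let $\oK^\bullet=K^\bullet/tK^\bullet$, a complex on $X$, and let
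$\Lambda^\bullet=\Omega_M^\bullet(\log D)$. The map
$\omega\mapsto\pi^*\omega\wedge dt$ sends $\Lambda^p$ to $K^p$ and commutes with
$d$. Reducing it modulo $t$ we get a morphism
$\rho:\Lambda^\bullet\to\oK^\bullet$ of complexes on $M$. The next lemma is the
key of the proof.

\begin{lem}[hyperplane theorem]
\label{lef}
The map $\rho:\HH^i(M,\Lambda^\bullet)\to\HH^i(X,\oK^\bullet)$ is surjective for
$i<n$.
\end{lem}
\begin{proof}
Write $(k)$ for the twist by $\cO_M(kD)\cong\cO_M(kX)$. The residue sequence
$0\to\Omega^p_M\to\Lambda^p\to\Omega_D^{p-1}\to0$ and \ref{nak}, applied to
$M$ and $D$, give
\begin{equation}
\label{van}
H^q(M,\Lambda^p(-k))=0\qquad\text{for } p+q\le n,\ k\ge1.
\end{equation}
For $p<n$ the sequence
\[
0\to K^{p-1}(-A)\to\pi^*\Lambda^p\xrightarrow{\wedge dt}K^p\to0
\]
is exact on $W$. Outside $A$ this is \ref{dr}. In a chart (\ref{chart}) it is
clear, because $dz_0=z_1dt+tz_1e_1$, so that $\pi^*\Lambda^1$ has the basis
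$e_1,\dots,e_n,z_1dt$. Since $t$ is injective on $K^p$, the sequence stays exact
modulo $t$. We thus have two exact sequences
\begin{gather}
\label{e1}
0\to\Lambda^p(-k-1)\to\Lambda^p(-k)\to\Lambda^p(-k)|_X\to0,\\
\label{e2}
0\to\oK^{p-1}(-k-1)\to\Lambda^p(-k)|_X\to\oK^p(-k)\to0.
\end{gather}

We claim that
\begin{equation}
\label{onto}
H^q(M,\Lambda^p(-k))\to H^q(X,\oK^p(-k))\ \text{ is onto for } p+q<n,\ k\ge0.
\end{equation}
By (\ref{e1}) and (\ref{e2}) it suffices that $H^{q+1}(M,\Lambda^p(-k-1))$ and
$H^{q+1}(X,\oK^{p-1}(-k-1))$ vanish. The first group is zero by (\ref{van}). The
second is zero if $p=0$. If $p>0$, then by induction on $p$ it is a quotient of
$H^{q+1}(M,\Lambda^{p-1}(-k-1))$, which is zero by (\ref{van}). This proves the
claim.

Fix $i<n$. We show by descending induction on $p$ that
$\HH^i(M,\Lambda^{\ge p})\to\HH^i(X,\oK^{\ge p})$ is onto; the case $p=0$ is the
lemma. For $p>i$ the target is zero. Let $p\le i$ and
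$x\in\HH^i(X,\oK^{\ge p})$. The image of $x$ in $H^{i-p}(X,\oK^p)$ lifts to
$H^{i-p}(M,\Lambda^p)$ by (\ref{onto}), and then to some
$y\in\HH^i(M,\Lambda^{\ge p})$ by \ref{del}(b). The difference $x-\rho(y)$ comes
from $\HH^i(X,\oK^{\ge p+1})$, where the induction hypothesis applies.
\end{proof}

{\bf Local freeness.} Let $B^i$ be the stalk of $\bR^ig_*K^\bullet$ at $c$. Since
$g$ is proper, $0\to K^\bullet\xrightarrow{t}K^\bullet\to\oK^\bullet\to0$ gives
a long exact sequence
\[
B^{i-1}\to\HH^{i-1}(X,\oK^\bullet)\to B^i\xrightarrow{\ t\ }B^i\to
\HH^i(X,\oK^\bullet)\to B^{i+1}.
\]
The map $\rho$ of Lemma \ref{lef} factors through $B^i$, because it is defined on
$W$ before it is reduced modulo $t$. Hence $B^i\to\HH^i(X,\oK^\bullet)$ is onto
for $i<n$. It is also onto for $i=n$, as $B^{n+1}=0$. So for all $i\le n$,
\begin{equation}
\label{bc}
t \text{ is injective on } B^i,\qquad B^i/tB^i\cong\HH^i(X,\oK^\bullet).
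\end{equation}
A finitely generated $\C\{t\}$-module on which $t$ is injective is free. As $c$
was arbitrary, Lemma \ref{coh} shows that $\cH^0,\dots,\cH^{n-1}$ and
${}''\cH^n$ are locally free on $\pl$. By (\ref{three}) and Lemma \ref{div}(3),
${}'\cH^n$ and $\cH^n$ are coherent subsheaves of ${}''\cH^n$ on each chart. So
they are locally free too.

\medskip
{\bf Comparison with the cohomology bundles.} Now let $c$ be a regular value.
By (\ref{three}) it is enough to consider $i=0,\dots,n$, and for each of these
$\omega\mapsto\omega\wedge dt$ identifies $\cH^i_c$ with $B^i$. The map
$\omega\wedge dt\mapsto\omega|_X$ identifies $\oK^\bullet$ with
$\Omega_X^\bullet(\log\RR)$. By (\ref{bc}) and \ref{del}(a) we obtain an
isomorphism
\begin{equation}
\label{fib}
\cH^i_c/t\cH^i_c\cong H^i(L_c,\C).
\end{equation}
It is given by $[\omega]\mapsto[\omega|_{L_c}]$, since the restriction of forms
to $L_c$ factors through $K^\bullet(*A)$. In particular $\cH^i$ has rank
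$\beta_i$.

Finally, let $\omega$ represent a section of $\cH^i$ over a small disk around
$c$, with $d\omega=dt\wedge\eta$. Using a $C^\infty$ trivialization of $f_0$,
extend any smooth $i$-cycle $\delta_0$ in $L_c$ to a family of cycles
$\delta_s\subset L_s$. Stokes' formula on the chain swept out by these cycles
gives
\[
\int_{\delta_s}\omega-\int_{\delta_0}\omega
=\int_0^s\Big(\int_{\delta_u}\eta\Big)\,du
\]
along every path from $0$ to $s$ in the disk. Hence $\int_{\delta_s}\omega$ is
holomorphic in $s$, with derivative $\int_{\delta_s}\eta$. This says that $r$ is
a morphism of holomorphic vector bundles and that
$\nabla r[\omega]=dt\otimes r[\eta]$. By (\ref{fib}), $r$ is bijective on every
fiber over $\pl-C$. It is therefore an isomorphism, and it carries $\nabla$ to
the Gauss-Manin connection. \qed

\appendix
\section{Facts from complex geometry}
\label{A}

\begin{app}\label{dr}\rm
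(De Rham's lemma \cite{der}, \cite[p.~110]{bri}) Let $h$ be a holomorphic
function with isolated critical points on a manifold $Y$ of dimension $n+1$. Then
$\Omega_Y^{i-1}\xrightarrow{\wedge dh}\Omega_Y^i\xrightarrow{\wedge dh}
\Omega_Y^{i+1}$ is exact for $i\le n$. This is the exactness of the Koszul
complex of the partial derivatives of $h$.
\end{app}

\begin{app}\label{gr}\rm
(Serre, Grauert-Remmert \cite{grre}, \cite[Ch.~IV, \S2]{bast}) Let $Y$ be a
complex manifold, $Z\subset\mathbb P^N\times Y$ a closed submanifold,
$g:Z\to Y$ the projection and $\cS$ a coherent sheaf on $Z$. The sheaves
$R^qg_*\cS$ are coherent. For $y\in Y$ and $q>0$, the stalk of
$R^qg_*(\cS\otimes\cO(k))$ at $y$ vanishes for all large $k$. Moreover, as for
any proper map, $R^qg_*$ commutes with direct limits of sheaves
\cite[II.4.11, II.4.12]{god}.
\end{app}

\begin{app}\label{nak}\rm
(Akizuki-Nakano \cite{an}, \cite[Ch.~1, \S2]{gh}) If $\mathcal L$ is an ample
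line bundle on a projective manifold $Y$, then
$H^q(Y,\Omega_Y^p\otimes\mathcal L^{-1})=0$ for $p+q<\dim Y$.
\end{app}

\begin{app}\label{del}\rm
(Deligne \cite[3.1.8, 3.2.13]{de}) Let $E$ be a smooth divisor in a projective
manifold $Y$.
\begin{itemize}
\item[(a)] Restriction to $Y-E$ gives
$\HH^i(Y,\Omega_Y^\bullet(\log E))\cong H^i(Y-E,\C)$.
\item[(b)] The Hodge spectral sequence of $\Omega_Y^\bullet(\log E)$ degenerates
at $E_1$. That is, for all $p,q$ the map
$\HH^{p+q}(Y,\Omega_Y^{\ge p}(\log E))\to H^q(Y,\Omega_Y^p(\log E))$ is onto.
\end{itemize}
\end{app}

\end{document}
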